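\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\K{\mathcal{K}}
\def\lieh{\mathfrak{h}}
\def\ep{\epsilon}
\def\la{\lambda}
\def\p{\partial}

\begin{document}

\title[Hirota equations and $ADE$ root systems]
{Hirota equations for semisimple Frobenius manifolds and root systems of type $ADE$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total descendant potential of a simple singularity is known to solve a Kac--Wakimoto hierarchy. We classify all irreducible semisimple Frobenius manifolds whose potential satisfies a non-trivial Hirota equation of finite order, differential or differential-difference. Such an equation exists if and only if the reflection vectors form a root system of type $ADE$ and the spectrum of the grading operator lies in $[-1/2,1/2]$. In that case the potential solves a whole Kac--Wakimoto hierarchy. In particular, among all isolated hypersurface singularities only the simple ones admit an equation of this kind.
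\end{abstract}
\maketitle

\section{Introduction}

Givental's formula \cite{G1} assigns a total descendant potential to every semisimple Frobenius manifold. Hirota bilinear equations for this potential have been found one family at a time: for simple singularities \cite{G2,GM,FGM}, for the projective line and the Fano orbifold lines \cite{M1,MST}, and for Hurwitz spaces of genus zero \cite{CLS}. For simple elliptic singularities Milanov \cite{M3} has recently obtained bilinear equations of a different nature. They contain a theta series of shift operators, so their order is infinite. Cheng and Milanov \cite{CM} recovered the base of the unfolding of a singularity of type $D$ from the Gaussian solutions of its Hirota equations. This led them to suggest that a theory of Hirota equations might cover all semisimple Frobenius manifolds.

We determine the exact range of such a theory for equations in Hirota's original sense, that is, equations of finite order with constant coefficients. Nothing else is assumed about the form of the equation. The answer is that one equation already forces the monodromy group to be a Weyl group of type $ADE$ and the potential to be a Kac--Wakimoto tau-function. The closest earlier converse that we know is the theorem of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS} that topological recursion is KP integrable precisely for rational spectral curves. There the hierarchy is prescribed in advance.

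\subsection{The total descendant potential}
Let $M$ be a semisimple Frobenius manifold of dimension $N$ and conformal dimension $d$, with flat unit $\mathbf 1$ and Euler field $E$. Fix a point where $U=E\bullet$ has distinct eigenvalues $u_1,\dots,u_N$. Let $H$ be the tangent space at this point, $(\ ,\ )$ the flat pairing, and $e_1,\dots,e_N$ an orthonormal basis with $Ue_i=u_ie_i$. The grading operator $\theta=\nabla E-(1-d/2)$ is skew-symmetric.

There is a unique series $R(z)=1+R_1z+\cdots$ with
\begin{equation}\label{R}
[U,R_{k+1}]=(\theta-k)R_k,
\end{equation}
and it satisfies $R^*(-z)R(z)=1$. Write $t=\sum t^i_ke_iz^k$ and put
\[
\sum_{k,l\ge0}V_{kl}w^kz^l=\frac{1-R^*(-w)R(-z)}{w+z},\qquad
V(\p_t,\p_t)=\sum (e_i,V_{kl}e_j)\,\p_{t^i_k}\p_{t^j_l}.
\]
Let $Z(\ep;t_0,t_1,\dots)$ be the Witten--Kontsevich tau-function, with $\ep^2=\hbar$. Put $\nu_i=(\mathbf 1,e_i)^{-1}$ and $T=z(1-R^{-1}(z))\mathbf 1$. The total ancestor potential is
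\[
\A(t)=\big(e^{\ep^2V(\p_t,\p_t)/2}\A^0\big)(R^{-1}t),\qquad
\A^0(t)=\prod_{i=1}^NZ\big(\nu_i\ep;\nu_i(t^i+T^i)\big).
\]
Up to a constant factor, the total descendant potential is
\begin{equation}\label{D}
\D(q)=e^{\mathcal W(q,q)/2\ep^2}\A(t),\qquad t=[Sq]_++z\mathbf 1 .
\end{equation}
Here $S=1+S_1z^{-1}+\cdots$ is a calibration and $\mathcal W$ is a quadratic form determined by $S$ (see \cite{G1}). We regard $\D$ as a formal function at $t=0$. The choice of $S$ will play no role.

We call $M$ \emph{irreducible} if no proper non-empty subset of the $e_i$ spans a $\theta$-invariant subspace. If $M$ is reducible, then $\A$ is a product of functions of disjoint sets of variables, and it satisfies bilinear equations for that reason alone.

\subsection{Hirota equations of finite order}
A functional on functions of $y\in H[z]$ has \emph{finite order} if it is a finite sum
\[
\ell(f)=\sum_r\big(P_r(\p_y)f\big)(a_r),
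\]
where $a_r\in H[z]$ and the $P_r$ are polynomials in the $\p/\p y^i_k$. The corresponding Hirota equation is
\begin{equation}\label{hirota}
\ell\big(\D(q+\ep y)\,\D(q-\ep y)\big)=0.
\end{equation}
In Hirota's notation it reads $\sum_rP_r(\ep D)e^{\ep a_r\cdot D}\,\D\cdot\D=0$. The individual equations of the KP, Toda and Kac--Wakimoto hierarchies have this form. The equation is \emph{trivial} if $\ell$ kills all even polynomials, in which case every function satisfies it. Allowing the coefficients to depend on $\ep$ gives nothing new (Remark \ref{rem:eps}).

\subsection{Reflection vectors}
A \emph{period} is an $H$-valued solution of the Fuchsian system
\begin{equation}\label{period}
(\la-U)\,\p_\la a(\la)=(\theta-\tfrac12)\,a(\la).
\end{equation}
The expression $(a|b)=(a(\la),(\la-U)b(\la))$ does not depend on $\la$. It is a non-degenerate symmetric pairing on the space $\mathcal P$ of germs of periods at a base point $\la_0\gg0$. Put
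\[
I_k(p)=\frac{2p^{2k+1}}{(2k+1)!!}\quad(k\ge-1),\qquad (-1)!!=1 .
\]
At $u_i$ the system has the exponents $-1/2,0,\dots,0$. By \eqref{R}, the solution with exponent $-1/2$ is
\begin{equation}\label{beta}
\beta_i(\la)=\sum_{k\ge0}(-1)^kI_{k-1}(p)\,R_ke_i,\qquad \la=u_i+p^2/2 .
\end{equation}
We have $(\beta_i|\beta_i)=2$, and the periods holomorphic at $u_i$ are those orthogonal to $\beta_i$. Hence the local monodromy is the reflection $r_i(a)=a-(a|\beta_i)\beta_i$.

Transport the $\beta_i$ to $\la_0$ along paths that meet only at $\la_0$. The $r_i$ then generate the monodromy group $W$. Put
\[
\Delta=\bigcup_iW\beta_i,\qquad Q=\sum_i\ZZ\beta_i,\qquad
\lieh=\sum_i\CC\beta_i,\qquad G_{ij}=(\beta_i|\beta_j).
\]
The elements of $\Delta$ are the \emph{reflection vectors}. For a suitable choice of paths, $G$ is the symmetrized Stokes matrix of $M$ (see \cite{D2}). Our main result is the following.

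\begin{theorem}\label{t1}
For an irreducible semisimple Frobenius manifold the following conditions are equivalent.

a) The total descendant potential satisfies at least one non-trivial Hirota equation of finite order.

b) The set $\Delta\subset\lieh$ is an irreducible root system of type $ADE$ with Cartan integers $(\alpha|\beta)$, and the eigenvalues of $\theta$ lie in $[-\frac12,\frac12]$.

c) The matrix $G$ is integral and positive semi-definite, the eigenvalues of $\theta$ lie in $[-\frac12,\frac12]$, and $\operatorname{corank}G=\dim\ker(\theta-\frac12)$.
\end{theorem}

\subsection{The Kac--Wakimoto hierarchies}
Let $\Delta\subset\lieh$ be a root system of type $ADE$ with root lattice $Q$, and let $\sigma$ be an element of order $h$ in its Weyl group. Put $\eta=e^{2\pi\mathbf i/h}$, and let $\pi_m$ be the projection onto the eigenspace $\lieh_m=\ker(\sigma-\eta^{-m})$. The space of times is
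\[
\X=\bigoplus_{m\ge0}\lieh_m,\qquad x=(x_0,x_1,\dots).
\]
In the argument of a tau-function, $x_0$ is restricted to the lattice $\pi_0Q$. For $a\in\lieh$ put $[a]_\la=(\la^{-m/h}\pi_ma)_{m\ge0}$. Let $\chi:Q\times Q\to\CC^*$ be a bimultiplicative function such that $\chi(a,b)$ depends on $a$ only through $\pi_0a$ and
\begin{equation}\label{chi}
\chi(b,a)=\chi(a,b)\prod_{k=0}^{h-1}(-\eta^k)^{(\sigma^ka|b)}.
\end{equation}
Define
\begin{align*}
\Lambda_\alpha(\la;x)&=\chi(x_0,\alpha)^{-1}\la^{(x_0|\alpha)}
\exp\Big(\sum_{m\ge1}\frac hm(x_m|\alpha)\la^{m/h}\Big),\\
\Gamma^\alpha\tau(x)&=\Lambda_\alpha(\la;x)\,\tau(x-[\alpha]_\la),\\
\phi_a&=\sum_{m\ge0}(x_m|a)\la^{m/h-1}+\sum_{m\ge1}\frac mh\la^{-m/h-1}\p_{a,m},\\
b_\alpha&=\chi(\alpha,\alpha)\,h^{-2}\prod_{k=1}^{h-1}(1-\eta^k)^{(\sigma^k\alpha|\alpha)},
\end{align*}
where $\p_{a,m}$ is the derivative in $x_m$ along $\pi_ma$. With $\{a_r\}$ an orthonormal basis of $\lieh$, put
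\begin{align*}
\Omega(\la)={}&\sum_{\alpha\in\Delta}b_\alpha\la^{-2-|\pi_0\alpha|^2}\,\Gamma^\alpha\otimes\Gamma^{-\alpha}\\
&-\frac12\sum_r:(\phi_{a_r}\otimes1-1\otimes\phi_{a_r})^2:
\ -\ \la^{-2}\sum_{\alpha\in\Delta,\ \pi_0\alpha=0}b_\alpha .
\end{align*}
We say that $\tau$ is a \emph{tau-function of the Kac--Wakimoto hierarchy of $(\Delta,\sigma)$} if $\Omega(\la)(\tau\otimes\tau)$ contains no negative powers of $\la$.

The coefficient of $\la^{-2}$ is the Casimir equation of \cite{KW} in the $\sigma$-twisted vertex realization \cite{L}; compare \cite{FGM,MST}. Only the explicit formula is used below. The ratio of two choices of $\chi$ is a symmetric bicharacter of $\pi_0Q$, which is absorbed by multiplying $\tau$ by a function of $x_0$. So the hierarchy depends only on $\Delta$ and the conjugacy class of $\sigma$.

\begin{theorem}\label{t2}
Assume condition b) of Theorem \ref{t1}, and let $\sigma\in W$ be the monodromy along a large counterclockwise circle. There exist a function $\chi$ as above, an injective linear map $\iota:\X\to H[z]$, and a symmetric bilinear form $F$ on $\X$ such that
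\[
\tau(x)=e^{F(x,x)/2}\A(t+\ep\,\iota x)
\]
is a tau-function of the Kac--Wakimoto hierarchy of $(\Delta,\sigma)$, identically in $t$ and $\ep$. If $\frac12$ is not an eigenvalue of $\theta$, then $\lieh_0=0$ and $\iota$ is an isomorphism.
\end{theorem}

By \eqref{D}, the function $\tau$ is obtained from $\D$ by an affine substitution and multiplication by the exponential of a polynomial of degree at most $2$.

\subsection{Singularities and Coxeter groups}
The first corollary contains the converse of the theorem of Givental and Milanov \cite{GM}.

\begin{corollary}\label{c1}
The total descendant potential of an isolated hypersurface singularity satisfies a non-trivial Hirota equation of finite order if and only if the singularity is simple.
\end{corollary}

In particular, the equations of \cite{M3} for simple elliptic singularities cannot be replaced by equations of finite order.

\begin{corollary}\label{c2}
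a) The orbit space of an irreducible finite Coxeter group satisfies the conditions of Theorem \ref{t1} if and only if the group has type $ADE$.

b) An irreducible semisimple Frobenius manifold of dimension $2$ satisfies them if and only if $d\in\{\pm\frac13,\pm1\}$.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{t2} also shows that $e^{F(x,x)/2}$ is a tau-function. Thus each point of $M$ with distinct $u_i$ gives a solution of Gaussian type, as in \cite{G2,CM} for the principal hierarchies of types $A$ and $D$. We do not treat equations of infinite order, nor the logarithmic flows transversal to $\iota\X$.
\end{remark}

\begin{remark}
Testing a bilinear equation on solitons is Hirota's method \cite{Hi}. The genericity of the topological solution in jet space is a basic principle of \cite{DZ}. Givental \cite{G2} discovered that $R$ turns the KdV vertex operators into periods. The phase factors and their diagonal limits were studied in \cite{FGM,M2}, and the cancellation of poles at the $u_i$ in Section \ref{sec:KW} parallels \cite{GM}. The main new step is Section \ref{sec:nec}, which recovers the monodromy from a single unknown equation.
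\end{remark}

\section{Solitons and phase factors}

In this section we translate \eqref{hirota} into a family of identities between analytic functions.

\subsection{Reduction to KdV}
Put $\deg\ep=\deg t^i_k=1$ and $\deg y^i_k=0$. We work in the ring of series $\sum_{n\ge0}f_n$, where $f_n$ is a polynomial in $\ep^{\pm1},t,y$, homogeneous of degree $n$. Since $T\in z^2H[\![z]\!]$, the dimension constraint on $\overline{\mathcal M}_{g,n}$ shows that $\A^0$ belongs to this ring and has constant term $1$. The same is then true of $\A$.

For such a series $\tau(t)$ put $\tau^{[2]}(t,y)=\tau(t+\ep y)\tau(t-\ep y)$. Let $\V(\tau)\subset\CC[y]$ be the span of the coefficients of $\tau^{[2]}$ with respect to $\ep$ and $t$. By \eqref{D},
\begin{equation}\label{ratio}
\frac{\D(q+\ep y)\D(q-\ep y)}{\D(q)^2}=e^{\mathcal W(y,y)}\,\frac{\A^{[2]}(t,[Sy]_+)}{\A(t)^2}.
\end{equation}
Equation \eqref{hirota} means that $\ell$ kills the right-hand side coefficientwise. The map $y\mapsto[Sy]_+$ is an automorphism of each space $H[z]_{\le m}$ of polynomials of degree at most $m$. Therefore
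\[
\ell'(f)=\ell\big(e^{\mathcal W(y,y)}f([Sy]_+)\big)
\]
defines a bijection $\ell\mapsto\ell'$ on functionals of finite order, and it preserves triviality. So condition a) says that \emph{a non-trivial functional of finite order vanishes on $\V(\A)$}.

\begin{remark}\label{rem:eps}
By the dilaton equation, the coefficient of $\ep^{2g}$ in \eqref{ratio} is homogeneous of degree $-2g$ in $q$. Hence if a Laurent series $\sum_k\ep^k\ell_k$ kills \eqref{ratio}, then so does each $\ell_k$.
\end{remark}

If $t'=t+\ep y$ and $t''=t-\ep y$, then
\[
\tfrac{\ep^2}2\big(V(\p_{t'},\p_{t'})+V(\p_{t''},\p_{t''})\big)=
\tfrac{\ep^2}4V(\p_t,\p_t)+\tfrac14V(\p_y,\p_y).
\]
Thus $\A^{[2]}$ is obtained from $(\A^0)^{[2]}$ by an invertible operator in $\ep,t$, followed by an operator in $y$. The first one commutes with every functional in $y$. Hence
\begin{equation}\label{Ry}
\V(\A)=R_y\V(\A^0),\qquad (R_yf)(y)=\big(e^{V(\p_y,\p_y)/4}f\big)(R^{-1}y).
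\end{equation}

\subsection{Soliton sums}
Write $\la=u_i+p^2/2$ and $\mu=u_j+p'^2/2$. Put
\[
\kappa^0_i(\la;y)=\sum_{k\ge0}I_k(p)y^i_k,\qquad
A^0_{ij}(\la,\mu)=\Big(\frac{p-p'}{p+p'}\Big)^{2\delta_{ij}}.
\]
Given $n\ge0$ and \emph{types} $i_1,\dots,i_n$, write $\la_a=u_{i_a}+p_a^2/2$ and define
\begin{equation}\label{Xi}
\Xi^0=\sum_{s\in\{\pm1\}^n}\exp\Big(\sum_as_a\kappa^0_{i_a}(\la_a;y)\Big)
\prod_{a<b,\ s_a=s_b}A^0_{i_ai_b}(\la_a,\la_b).
\end{equation}
If $\Pi=\prod_{a<b}(p_a+p_b)^2$, then $\Pi\,\Xi^0\in\CC[y][\![p_1,\dots,p_n]\!]$.

\begin{lemma}\label{le:kdv}
The Taylor coefficients of the series $\Pi\,\Xi^0$, for all $n$ and all types, span $\V(\A^0)$.
\end{lemma}

\begin{proof}
We use standard facts on the KdV hierarchy (see \cite{Di,DYZ}), normalized by $u=\ep^2\p_0^2\log\tau$ and $\p_1u=u\p_0u+\ep^2\p_0^3u/12$. For a tau-function, $\ep^2\p_k\p_l\log\tau$ is a universal polynomial of weight $2k+2l+2$ in the variables $w_j=\ep^j\p_0^ju$, where $w_j$ has weight $j+2$. Therefore a product $\tau$ of $N$ tau-functions in the variables $t^1,\dots,t^N$ satisfies
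\begin{equation}\label{Theta}
\tau^{[2]}(t,y)=\tau(t)^2\,\Theta(w;y),
\end{equation}
where $\Theta$ is a universal power series in the $w^i_j$ with coefficients in $\CC[y]$. This applies to $\A^0$ by Kontsevich's theorem \cite{K}. It also applies to the product of soliton tau-functions
\[
\tau_{\rm sol}=\sum_{J\subset\{1,\dots,n\}}\ \prod_{a\in J}c_a\,e^{\kappa^0_{i_a}(\la_a;t)/\ep}
\prod_{a<b\ {\rm in}\ J}A^0_{i_ai_b}(\la_a,\la_b).
\]

Let $\ell$ be any linear functional on $\CC[y]$ and put $f=\ell(\Theta)\in\CC[\![w]\!]$. Suppose that $f=0$. Then $\ell$ kills $\V(\A^0)$ by \eqref{Theta}. It also kills $\Xi^0$, which is the coefficient of $c_1\cdots c_n$ in $\tau_{\rm sol}^{[2]}(0,y)$. Identities involving the $p_a$ are read in each homogeneous degree. It remains to show that if $f\ne0$, then $\ell$ kills neither $\V(\A^0)$ nor all the $\Xi^0$.

For $\A^0$ we have $w^i_j=\ep^j(\p_0^jv^i+O(\ep^2))$, where $v^i(0)=0$ and
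\[
t^i_0=\frac{v^i}{\nu_i}-\sum_{k\ge1}(t^i_k+T^i_k)\frac{(v^i)^k}{k!}.
\]
At $t=0$ we have $dv^i=\nu_i\,dt^i_0$. On the hyperplane $t^i_0=0$, the jet $(\p_0v^i,\dots,\p_0^mv^i)$ is inverse to a jet for which $t^i_1,\dots,t^i_m$ are coordinates. Hence the functions $\p_0^jv^i$ have independent differentials at $t=0$. Let $f_m$ be the lowest non-zero component of $f$ for the grading $\deg w^i_j=j$. The coefficient of $\ep^m$ in $f(w)$ is $f_m(v,\p_0v,\dots)\ne0$. So $\ell$ does not kill $\V(\A^0)$.

Next choose a monomial $w^{i_1}_{j_1}\cdots w^{i_n}_{j_n}$ of $f$ with $n$ minimal, and take solitons of types $i_1,\dots,i_n$. At $t=0$,
\[
w^i_j=\sum_{a:\ i_a=i}c_a(2p_a)^{j+2}+O(c^2).
\]
The coefficient of $c_1\cdots c_n$ in $f(w)$ is therefore
\[
\sum_{k_1,\dots,k_n}\frac{\p^nf}{\p w^{i_1}_{k_1}\cdots\p w^{i_n}_{k_n}}(0)\prod_a(2p_a)^{k_a+2}\ne0 .
\]
So $\ell(\tau^{[2]}_{\rm sol}(0,y))\neq0$ modulo $c_1^2,\dots,c_n^2$. The coefficient of a square-free monomial in $\tau^{[2]}_{\rm sol}(0,y)$ is the sum $\Xi^0$ for a subset of the solitons. Hence $\ell$ does not kill all the $\Xi^0$.
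\end{proof}

Let $\langle\,\cdot\,\rangle$ be the linear map $w^kz^l\mapsto I_k(p)I_l(p')$ for $k,l\ge-1$. Put $V^{ij}=\sum(e_i,V_{kl}e_j)w^kz^l$. Write $a^{(k)}=\p_\la^ka$, and let $\beta_i^{(-k)}$ be the $k$-fold integral of $\beta_i$ from $u_i$. Define
\begin{align}
\label{kappa}
\kappa_i(\la;y)&=\kappa^0_i(\la;R^{-1}y)=\sum_{k\ge0}\big(\beta_i^{(-k-1)}(\la),y_k\big),\\
\label{Aij}
A_{ij}(\la,\mu)&=A^0_{ij}(\la,\mu)\exp\langle V^{ij}\rangle .
\end{align}
The second equality in \eqref{kappa} follows from $R^{-1}(z)=R^*(-z)$ and $\p_\la I_k=I_{k-1}$. The \emph{phase factors} satisfy $A_{ij}(\la,\mu)=A_{ji}(\mu,\la)$, and they equal $1$ for $p=0$ and for $p'=0$.

Let $\Xi$ be the sum \eqref{Xi} with $\kappa$ and $A$ in place of $\kappa^0$ and $A^0$. For a linear form $k$ we have $R_ye^{k(y)}=e^{V(k,k)/4}e^{k(R^{-1}y)}$. It follows that $R_y\Xi^0$ equals $\Xi$ times an invertible power series in the $p_a$ that does not depend on $y$. From \eqref{Ry} and Lemma \ref{le:kdv} we obtain the following.

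\begin{lemma}\label{le:sol}
The Taylor coefficients of the series $\Pi\,\Xi$, for all $n$ and all types, span $\V(\A)$.\qed
\end{lemma}

\subsection{The differential of a phase factor}

\begin{lemma}\label{le:phase}
a) The series $\langle V^{ij}\rangle$ converges, and
\begin{equation}\label{dlog}
d\log A_{ij}=\frac{(\beta_i(\la),(\mu-U)\beta_j(\mu))}{\la-\mu}\,d\la+
\frac{((\la-U)\beta_i(\la),\beta_j(\mu))}{\mu-\la}\,d\mu .
\end{equation}

b) For a period $a$ put $g_a(\la)=\sum_{k\ge0}a^{(k)}(\la)(-z)^k$. Then, as power series in $p'$,
\[
\kappa_j(\mu;g_a(\la))=-\int_{u_j}^\mu\frac{((\la-U)a(\la),\beta_j(m))}{m-\la}\,dm .
\]
\end{lemma}

\begin{proof}
a) Put $v=R(-w)e_i$ and $v'=R(-z)e_j$, so that $(w+z)V^{ij}=\delta_{ij}-(v,v')$. By \eqref{R} we have $z\p_zv'=(\theta+(U-u_j)/z)v'$, and similarly for $v$. Since $\theta$ is skew-symmetric, this gives
\begin{align*}
\Big(\frac1w+\frac1z\Big)V^{ij}&=\frac{\delta_{ij}-(v,v')}{wz},\\
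\Big(w\p_w+z\p_z+1+\frac{u_i}w+\frac{u_j}z\Big)V^{ij}&=\frac{u_i\delta_{ij}-(v,Uv')}{wz}.
\end{align*}
Under $\langle\,\cdot\,\rangle$ the two operators become $\p_\la+\p_\mu$ and $\la\p_\la+\mu\p_\mu$. They send $\log A^0_{ij}$ to $-4\delta_{ij}/(pp')$ and $-4u_i\delta_{ij}/(pp')$, respectively. Using \eqref{beta} we get
\begin{align*}
(\p_\la+\p_\mu)\log A_{ij}&=-(\beta_i(\la),\beta_j(\mu)),\\
(\la\p_\la+\mu\p_\mu)\log A_{ij}&=-(\beta_i(\la),U\beta_j(\mu)).
\end{align*}
These two equations give \eqref{dlog}. In particular $(\la-\mu)\p_p\langle V^{ij}\rangle$ converges. A formal power series that is a quotient of convergent ones is convergent. Since $\langle V^{ij}\rangle$ vanishes at $p=0$, it converges too.

b) Both sides vanish at $p'=0$. The $\mu$-derivative of the left-hand side is $\sum_k(-1)^k(a^{(k)}(\la),\beta_j^{(-k)}(\mu))$. We have $(\la-U)a^{(k+1)}=(\theta-k-\frac12)a^{(k)}$, and for $a=\beta_j$ this holds for all $k\in\ZZ$. Put $T_k=(a^{(k)},(\theta+k+\frac12)\beta_j^{(-k-1)})$. Then
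\[
(\la-\mu)(a^{(k)},\beta_j^{(-k)})=
\begin{cases}((\la-U)a,\beta_j)-T_0,&k=0,\\ -T_{k-1}-T_k,&k\ge1.\end{cases}
\]
The alternating sum telescopes to $((\la-U)a,\beta_j)$.
\end{proof}

\section{From one equation to a root system}\label{sec:nec}

Here we prove the implications a) $\Rightarrow$ b) $\Leftrightarrow$ c) of Theorem \ref{t1}. Join $i$ and $j$ by an edge when $G_{ij}\ne0$, and let $C(i)$ be the connected component of $i$ in this graph. The orbit $W\beta_i$ spans $\lieh_{C(i)}=\sum_{k\in C(i)}\CC\beta_k$. Irreducibility of $M$ does not by itself imply that the graph is connected, so this will have to be proved as well.

\subsection{Separable phase factors}

\begin{lemma}\label{le:span}
Let $y\in H[z]$. If $\kappa_j(\la;y)\equiv0$ for at least one $j$ in each component, then $y=0$.
\end{lemma}

\begin{proof}
Let $m=\deg y$. Differentiating $m+1$ times, we find that $a=\beta_j$ satisfies $\sum_k(a^{(m-k)},y_k)\equiv0$. The periods with this property form a $W$-invariant subspace, which therefore contains every $\beta_l$. The operator $\p_\la$ is injective on odd series in $p$. Hence $\kappa_l(\la;y)\equiv0$ for all $l$, and \eqref{kappa} gives $R^{-1}y=0$.
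\end{proof}

Fix a small disc $\mathbb D$ around $p=0$. Let $\mathcal R_i$ be the ring of meromorphic functions on $\mathbb D$ which, as functions of $\la=u_i+p^2/2$, continue analytically along all paths that avoid some finite set. It contains the functions $\kappa_i(\,\cdot\,;y)$, $y\in H[z]$, and their exponentials. By \eqref{dlog} it also contains $A_{ij}(\,\cdot\,,\mu)$ for every fixed $p'\neq0$.

We call $A_{ij}$ \emph{separable} if $A_{ij}=X/Y$, where $X$ and $Y\ne0$ are finite sums of products $f(\la)g(\mu)$ with $f\in\mathcal R_i$ and $g$ meromorphic on $\mathbb D$.

\begin{lemma}\label{le:split}
Let $J\subset\{1,\dots,N\}$ meet every component. Form a new graph on $J$, with loops allowed, by joining $i$ and $j$ when $A_{ij}$ or $A_{ji}$ is not separable. If this graph is connected and has an edge, then every functional of finite order vanishing on $\V(\A)$ is trivial.
\end{lemma}

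\begin{proof}
Let $\ell$ be such a functional. Since $\V(\A)$ consists of even polynomials, we may replace $\ell$ by its even part. The symbol $P(k)=\ell(e^{k(y)})$ is then an even exponential polynomial on the dual of some $H[z]_{\le m}$. We must show that $P=0$.

Take $N(m+1)+1$ solitons of each type in $J$, and write $\kappa_a=\kappa_{i_a}(\la_a;\,\cdot\,)$. By Lemma \ref{le:sol},
\begin{equation}\label{cond}
\sum_{s\in\mathcal E}P\Big(\sum_as_a\kappa_a\Big)\prod_{a<b,\ s_a=s_b}A_{i_ai_b}(\la_a,\la_b)\equiv0,
\end{equation}
where $\mathcal E$ is the set of all sign vectors.

Suppose that \eqref{cond} holds for some set $\mathcal E$ of sign vectors, and that $A_{i_ai_b}$ is not separable, where $a\neq b$. Give generic values to all variables other than $\la_a$ and $\la_b$. For an exponential polynomial, $P(k+k')$ is a finite sum of products of exponential polynomials in $k$ and in $k'$. So \eqref{cond} takes the form $X+YA_{i_ai_b}=0$, with $X$ and $Y$ finite sums of products as in the definition above. Here $YA_{i_ai_b}$ collects the terms with $s_a=s_b$. Non-separability forces $Y=0$. Thus \eqref{cond} remains true for $\{s\in\mathcal E:s_a=s_b\}$.

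The pairs $(a,b)$ to which this applies form a connected graph on the set of solitons. After all of them have been used, only $s=\pm(1,\dots,1)$ remain. Hence $P(\sum_a\kappa_a)\equiv0$. By Lemma \ref{le:span}, the vectors $\p_\la\kappa_j(\la;\,\cdot\,)$ with $j\in J$ span the dual of $H[z]_{\le m}$. So the map $(\la_a)\mapsto\sum_a\kappa_a$ is a submersion at some point, and $P=0$.
\end{proof}

\subsection{Integrality and boundedness}
Let $H_j\subset H$ be the span of all values of all periods in $\lieh_{C(j)}$. It contains $e_l$ for $l\in C(j)$. By analytic continuation, it is spanned by the values of $\beta_j$ on any small disc.

\begin{lemma}\label{le:growth}
If $A_{ij}$ is separable, then $G_{ij}\in\ZZ$ and the following holds.
\begin{enumerate}
\item[$(B_{ij})$] There is $\rho>0$ such that for each $v\in H_j$ the function $\la^{-1}((\la-U)\alpha(\la),v)$ is bounded on $|\la|>\rho$, uniformly over all branches $\alpha$ of $\beta_i$.
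\end{enumerate}
\end{lemma}

\begin{proof}
Write $A_{ij}=X/Y$. Choose a finite set $\mathcal F\supset\{u_1,\dots,u_N\}$ such that the $\la$-factors of $X$ and $Y$ continue to holomorphic functions on the universal cover $\mathcal C$ of $\CC\setminus\mathcal F$. They span a space $\mathcal U$ of finite dimension $r$. Choose a small closed disc $B$ near $u_j$, disjoint from $\mathcal F$, on which the $\mu$-factors are holomorphic and $X(\,\cdot\,,\mu)$, $Y(\,\cdot\,,\mu)$ are non-zero elements of $\mathcal U$. Then $A=X/Y$ is meromorphic on $\mathcal C\times B$ and satisfies \eqref{dlog} there.

For fixed $\mu\in B$, the residues of $\p_\la\log A\,d\la$ are integers. By \eqref{dlog}, $\pm G_{ij}$ is the residue at one of the points over $\la=\mu$. This proves the first claim.

Choose $\rho$ so that $B\cup\mathcal F$ lies in $|\la|<\rho/2$. For $\la\in\mathcal C$ over $|\la|>\rho$, let $\psi(\la)\in H_j^*$ be the functional $v\mapsto\la^{-1}((\la-U)\beta_i(\la),v)$. Suppose that $\psi$ is unbounded. Choose points $\la_n$ with $s_n=\|\psi(\la_n)\|\to\infty$. By small successive perturbations we can arrange that any $r$ of the evaluation functionals $\mathrm{ev}_{\la_n}\in\mathcal U^*$ are linearly independent. Then no non-zero element of $\mathcal U$ vanishes at infinitely many $\la_n$.

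Call two sequences \emph{comparable} if, for large $n$, the absolute value of their ratio is bounded above and away from $0$. We claim that, after passing to a subsequence, the sequences $f(\la_n)$ with $0\ne f\in\mathcal U$ fall into at most $r$ comparability classes. Indeed, let $\mathrm{ev}_{\la_n}/\|\mathrm{ev}_{\la_n}\|$ converge along a subsequence. For every $f$ outside the kernel of the limit, $f(\la_n)$ is comparable to $\|\mathrm{ev}_{\la_n}\|$. Now repeat the argument on the kernel. The claim implies that the sequences $A(\la_n,\mu)$, $\mu\in B$, fall into at most $r^2$ classes.

Pass to a further subsequence along which $\psi(\la_n)/s_n\to\psi_\infty\ne0$ and the complex numbers $1/\la_n$ converge to some $c$. By \eqref{dlog}, uniformly on $B$,
\[
\frac1{s_n}\,\p_\mu\log A(\la_n,\mu)\longrightarrow\frac{\psi_\infty(\beta_j(\mu))}{c\mu-1}.
\]
The limit is not identically zero, because the $\beta_j(\mu)$ span $H_j$. Let $g$ be a primitive of it. Then
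\[
\log\Big|\frac{A(\la_n,\mu)}{A(\la_n,\mu')}\Big|=s_n\big(\operatorname{Re}g(\mu)-\operatorname{Re}g(\mu')+o(1)\big).
\]
Since $\operatorname{Re}g$ takes infinitely many values, there are infinitely many classes. This is a contradiction.
\end{proof}

\begin{lemma}\label{le:liouville}
If $C(i)\ne C(j)$ and $(B_{ij})$ holds, then $(\theta e_k,e_l)=0$ for all $k\in C(i)$ and $l\in C(j)$.
\end{lemma}

\begin{proof}
Fix $\mu$ near $u_j$, and for $a\in\lieh_{C(i)}$ put
\[
f_a(\la)=\frac{((\la-U)a(\la),\beta_j(\mu))}{\mu-\la}.
\]
No branch of $f_a$ has a pole at $\la=\mu$, since $\lieh_{C(i)}$ is orthogonal to $\beta_j$. Every branch is bounded near each of the points $u_1,\dots,u_N$.

The germs of the $f_a$ at a distant point form a finite-dimensional representation of $W$. By $(B_{ij})$ it is spanned by a bounded orbit. So $W$ acts through a bounded group and preserves a positive Hermitian form. Let $f_1,f_2,\dots$ be an orthonormal basis. The function $\sum|f_s|^2$ is single-valued, subharmonic and bounded on $\CC\setminus\{u_1,\dots,u_N\}$, hence constant. Its Laplacian is $4\sum|f_s'|^2$, so every $f_a$ is constant.

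For $k\in C(i)$ we have
\[
(\la-U)\beta_k=(\theta+\tfrac12)\beta_k^{(-1)}=2p\,(\theta+\tfrac12)e_k+O(p^3).
\]
So $f_{\beta_k}$ vanishes at $u_k$, and therefore identically. Varying $\mu$, we see that $(\theta+\frac12)e_k$ is orthogonal to $H_j$, and in particular to $e_l$.
\end{proof}

\subsection{Proof that a) implies b)}
Suppose that there are several components. Call two of them linked if the corresponding block of $\theta$ is non-zero. By irreducibility, any two components are joined by a chain of links. By Lemmas \ref{le:growth} and \ref{le:liouville}, $A_{ij}$ is not separable when $C(i)$ and $C(j)$ are distinct and linked. Lemma \ref{le:split} with $J=\{1,\dots,N\}$ now contradicts a).

So there is one component, and $H_j=H$. Lemma \ref{le:split} with $J=\{i,j\}$ shows that every $A_{ij}$ is separable. By Lemma \ref{le:growth}, $G$ is integral, and all reflection vectors are uniformly bounded for large $|\la|$. In particular $\Delta$ is a bounded subset of $\lieh$.

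It follows that $W$ acts on $\lieh$ through a bounded group. Hence the radical of the pairing on $\lieh$ has an invariant complement $\lieh'$. For each $i$ there is $a\in\lieh'$ with $(a|\beta_i)\ne0$, and $a-r_ia=(a|\beta_i)\beta_i$ lies in $\lieh'$. Thus $\lieh'=\lieh$, and the pairing on $\lieh$ is non-degenerate. Since $G$ is integral, $Q$ is contained in the lattice dual to a basis chosen among the $\beta_i$. So $Q$ is discrete and $\Delta$ is finite. The elements of $\Delta$ have square $2$ and integral pairings, and $\Delta$ is stable under its own reflections. Therefore it is a simply laced root system. It is irreducible because there is one component.

The group $W$ acts trivially on $\lieh^\perp$, so its action on $\mathcal P=\lieh\oplus\lieh^\perp$ is finite. Looking at the monodromy at infinity, we see that the eigenvalues of $\theta$ are rational. Let $\vartheta$ be the largest one. Choose a direction $\omega$ for which the rays $u_i+\omega\RR_{\ge0}$ are disjoint, and put
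\[
J_i(s)=\int_{u_i+\omega\RR_{\ge0}}e^{-s\la}\beta_i(\la)\,d\la,\qquad s\in\omega^{-1}\RR_{>0}.
\]
Integration by parts gives $s\p_sJ_i=-(\theta+\frac12+sU)J_i$. As $s\to\infty$, the vector $s^{1/2}e^{su_i}J_i$ tends to a non-zero multiple of $e_i$. So the $J_i$ form a basis of solutions. Since $\beta_i$ is bounded at infinity, $J_i=O(|s|^{-1})$ as $s\to0$. The system is Fuchsian at $s=0$ and has the exponent $-\vartheta-\frac12$ there. Hence $\vartheta\le\frac12$. The spectrum of $\theta$ is symmetric about $0$, so b) follows.\qed

\subsection{Equivalence of b) and c)}\label{sec:bc}
Assume that the spectrum of $\theta$ lies in $[-\frac12,\frac12]$. If a period has a Puiseux expansion at infinity with leading term $v\la^s$, then $\theta v=(s+\frac12)v$, so $s\le0$.

The periods in $\lieh^\perp$ are holomorphic at every $u_i$, hence polynomial, hence constant. Thus $\lieh^\perp=\ker(\theta-\frac12)$ and $\dim\lieh=N-\dim\ker(\theta-\frac12)$. The condition on the corank in c) therefore says that the pairing on $\lieh$ is non-degenerate. This proves that b) implies c).

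Conversely, c) implies that $Q$ is a positive definite lattice, so $\Delta$ is a finite simply laced root system. The roots are then algebraic functions, and they are bounded at infinity because $s\le 0$. So $(B_{ij})$ holds for all $i$ and $j$. Lemma \ref{le:liouville} and the irreducibility of $M$ show that $\Delta$ is irreducible.\qed

\section{From a root system to the Kac--Wakimoto hierarchy}\label{sec:KW}

We now assume b) and prove Theorem \ref{t2}. This will also give the remaining implication of Theorem \ref{t1}. By Section \ref{sec:bc}, the elements of $\lieh$ are algebraic functions bounded at infinity.

\subsection{Global phase factors}
Let $\Sigma$ be the finite branched cover of the $\la$-plane whose general fiber is the set of germs of roots. It is connected, since $W$ is transitive on $\Delta$. We write functions on $\Sigma$ as $\Phi_\alpha(\la)$. Such a function is \emph{multiplicative} if, for general $\la$, it extends to a character $a\mapsto\Phi_a(\la)$ of $Q$. Logarithmic derivatives are then extended linearly to $a\in\lieh$. Let $o_i\in\Sigma$ be the point $p=0$ on the branch $\beta_i$.

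Remove from $\Sigma\times\Sigma$ the finitely many points with $\la=\mu\in\{u_1,\dots,u_N\}$. This does not change the fundamental group. Both $\alpha(\la)\,d\la$ and $(\la-U)\alpha(\la)$ are holomorphic on $\Sigma$. So \eqref{dlog} continues to a closed form on the remaining surface. Its only poles are logarithmic ones along $\la=\mu$, with the integer residues $(\alpha|\beta)$. The exponential of its integral is a meromorphic function with constant multipliers.

The form restricts to zero on the slices $\Sigma\times\{o_j\}$ and $\{o_i\}\times\Sigma$, and loops in these slices generate the first homology. Hence the exponential is single-valued and constant on each slice. Normalize it to be $1$ on $\Sigma\times\{o_1\}$ and call it $A_{\alpha\beta}(\la,\mu)$. It agrees with $A_{i1}$ near $(o_i,o_1)$. It is therefore $1$ on $\{o_i\}\times\Sigma$, and it agrees with $A_{ij}$ near every $(o_i,o_j)$. In particular $A_{\alpha\beta}(\la,\mu)=A_{\beta\alpha}(\mu,\la)$, and
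\begin{equation}\label{global}
A_{\alpha\beta}(\la,\mu)=\exp\int_{o_j}^{(\mu,\beta)}\frac{((\la-U)\alpha(\la),\beta(m))}{m-\la}\,dm .
\end{equation}
So $A$ is multiplicative in $\alpha$, and by symmetry in $\beta$.

Near the diagonal and away from the $u_i$, write
\[
A_{ab}(\la,\mu)=(\la-\mu)^{(a|b)}C_{ab}(\la,\mu),\qquad c_\alpha(\la)=C_{\alpha\alpha}(\la,\la).
\]
The function $C_{ab}$ is holomorphic, non-zero and bimultiplicative, and
\begin{equation}\label{Csym}
C_{ab}(\la,\mu)=(-1)^{(a|b)}C_{ba}(\mu,\la).
\end{equation}
By \eqref{dlog},
\begin{equation}\label{dC}
\p_\la\log C_{ab}=\frac{(a(\la)-a(\mu),(\mu-U)b(\mu))}{\la-\mu}.
\end{equation}
Together with \eqref{period} this gives $\p_\la\log c_\alpha=-(\alpha(\la),\alpha(\la))$. Near $u_i$ the right-hand side is $-(\alpha|\beta_i)^2p^{-2}+O(p^{-1})$. Using also \eqref{Aij}, we obtain
\begin{equation}\label{cloc}
c_\alpha=O(p^{-1})\quad(\alpha\ne\pm\beta_i),\qquad
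c_{\pm\beta_i}=\frac{1+v_ip^2}{4p^4}+O(1),
\end{equation}
where $v_i$ is the coefficient of $pp'$ in $\langle V^{ii}\rangle$.

\subsection{Cancellation of poles}
For a multiplicative meromorphic function $\Phi$ on $\Sigma$, put
\[
K[\Phi]=\sum_{\alpha\in\Delta}c_\alpha(\Phi_\alpha-1)-\frac12\sum_r(\p_\la\log\Phi_{a_r})^2 .
\]
This is a single-valued function of $\la$.

\begin{lemma}\label{le:res}
Let $\Phi$ be multiplicative, holomorphic and nowhere zero on $\Sigma$, with $\Phi(o_i)=1$ for all $i$. Let $(\mu_b,\gamma_b)$, $1\le b\le n$, be points of $\Sigma$ with distinct $\mu_b\notin\{u_1,\dots,u_N\}$. For $s\in\{\pm1\}^n$ put
\[
\Phi^{(s)}_\alpha=\Phi_\alpha\prod_bA_{\alpha\gamma_b}(\la,\mu_b)^{s_b},\qquad
m_s=\prod_{s_b=1}\Phi_{\gamma_b}(\mu_b)\prod_{b<c,\ s_b=s_c}A_{\gamma_b\gamma_c}(\mu_b,\mu_c).
\]
Then $\sum_sm_sK[\Phi^{(s)}]$ is an entire function of $\la$.
\end{lemma}

\begin{proof}
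First we show that each $K[\Phi^{(s)}]$ is regular at $u_i$. The function $\Psi=\Phi^{(s)}$ is holomorphic and invertible over $u_i$, and $\Psi(o_i)=1$. Note that a single-valued function of $\la$ which is $O(p^{-1})$ is regular. By \eqref{cloc} this applies to the sum over $\alpha\ne\pm\beta_i$. It also applies to $\p_\la\log\Psi_a$ for $a\perp\beta_i$. What remains of $K[\Psi]$ is
\[
c_{\beta_i}(e^\varphi+e^{-\varphi}-2)-\tfrac14(\p_\la\varphi)^2,\qquad\varphi=\log\Psi_{\beta_i}.
\]
The function $\varphi=kp+O(p^3)$ is odd in $p$. Both terms have the polar part $k^2/(4p^2)$, so their difference is regular.

Next consider $\mu=\mu_b$ and put $\gamma=\gamma_b$. Pair the sign vectors that differ only in position $b$, and let $\Psi$ now denote $\Phi^{(s)}$ without its $b$-th factor. The ratio of the two weights $m_s$ is $\psi=\Psi_\gamma(\mu)$. So it suffices to prove that
\begin{equation}\label{pair}
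\psi\,K[\Psi A_{\bullet\gamma}]+K[\Psi A_{\bullet\gamma}^{-1}]
\end{equation}
is regular at $\la=\mu$.

A root $\alpha$ with $(\alpha|\gamma)=-1$ gives a simple pole in the first summand. The root $\alpha'=\alpha+\gamma$ has $(\alpha'|\gamma)=1$ and gives a simple pole in the second. The two residues add up to
\[
\Psi_{\alpha'}(\mu)\big(C_{\alpha\alpha'}(\mu,\mu)+C_{\alpha'\alpha}(\mu,\mu)\big).
\]
This is zero by \eqref{Csym}, because $(\alpha|\alpha')=1$.

The remaining poles come from the roots $\pm\gamma$ and from the sums of squares. Let $X$ and $Y$ be the values at $\la=\mu$ of $\p_\la\log\Psi_\gamma$ and $\p_\la\log C_{\gamma\gamma}(\la,\mu)$, and put
\[
P_\pm=\frac1{(\la-\mu)^2}+\frac{Y\pm X}{\la-\mu}.
\]
In the first summand of \eqref{pair}, the root $-\gamma$ contributes the polar part $P_-$ and the sum of squares contributes $-\psi P_+$. In the second, the root $\gamma$ contributes $\psi P_+$ and the sum of squares contributes $-P_-$. The total is zero.
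\end{proof}

\subsection{Expansions at infinity}
Put $\zeta=\la^{1/h}$ and $\xi=\mu^{1/h}$. Every $a\in\lieh$ is holomorphic at $\zeta=\infty$, and $(\sigma a)(\zeta)=a(\eta\zeta)$. For $a,b\in Q$, the function $A_{ab}$ has order $(\sigma^ka|b)$ along $\zeta=\eta^k\xi$. By \eqref{global} it is holomorphic and non-zero at $\zeta=\infty$ when $\xi$ is finite. By symmetry the same holds at $\xi=\infty$ when $\zeta$ is finite. Hartogs' theorem now gives
\begin{equation}\label{inf}
A_{ab}=\chi(a,b)\,e^{F_{ab}(\la,\mu)}\prod_{k=0}^{h-1}(\xi^{-1}-\eta^k\zeta^{-1})^{(\sigma^ka|b)},
\end{equation}
where $\chi(a,b)\in\CC^*$, and $F_{ab}$ is holomorphic in $(\zeta^{-1},\xi^{-1})$ and vanishes at the origin.

The function $\chi$ is bimultiplicative and $F_{ab}$ is bilinear. The symmetry of $A$ gives \eqref{chi} and $F_{ab}(\la,\mu)=F_{ba}(\mu,\la)$. If $\pi_0a=0$, then $a(\infty)=0$. In that case \eqref{global} gives $A_{ab}=1$ at $\zeta=\infty$, so $\chi(a,b)=1$. Thus $\chi$ has the required properties. On the diagonal, \eqref{inf} yields
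\begin{equation}\label{cinf}
c_\alpha(\la)=b_\alpha\,\la^{-2-|\pi_0\alpha|^2}e^{F_{\alpha\alpha}(\la,\la)}.
\end{equation}

In both $g_a$ and $F_{ab}$, replacing $a$ by $\sigma a$ has the same effect as replacing $\zeta$ by $\eta\zeta$. So their coefficients of $\zeta^{-m}$ depend on $a$ only through $\pi_ma$. The coefficients of $g_a$ lie in $H[z]$, because $a^{(k)}=O(\la^{-k})$. Hence the formulas
\[
\iota[a]_\la=g_a(\la),\qquad F([a]_\la,[b]_\mu)=F_{ab}(\la,\mu)
\]
define a linear map $\iota:\X\to H[z]$ and a symmetric bilinear form $F$ on $\X$.

\begin{lemma}\label{le:Phi}
Let $x\in\X$ with $x_0\in\pi_0Q$. The functions $\exp\kappa_j(\mu;\iota x)$ are the germs at the points $o_j$ of one multiplicative, holomorphic, nowhere zero function $\Phi^x$ on $\Sigma$. Near infinity,
\[
\Phi^x_\beta(\mu)=\Lambda_\beta(\mu;x)\,e^{-F(x,[\beta]_\mu)}.
\]
\end{lemma}

\begin{proof}
For $a\in Q$, expand at $\zeta=\infty$:
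\[
A_{a\beta}(\la,\mu)^{-1}=\Psi_\beta(\mu)\exp\sum_{m\ge1}\psi_{m,\beta}(\mu)\zeta^{-m}.
\]
The functions $\Psi$ and $\psi_m$ are holomorphic on $\Sigma$. The first is invertible and multiplicative, and the others are additive in $\beta$. By Lemma \ref{le:phase} b), the left-hand side equals $\exp\kappa_j(\mu;\iota[a]_\la)$ near $o_j$. By \eqref{inf} and the formula $h\pi_m=\sum_k\eta^{km}\sigma^k$, it equals $\Lambda_\beta(\mu;[a]_\la)e^{-F([a]_\la,[\beta]_\mu)}$ near infinity.

Comparing coefficients, we see that $\Psi$ is the required function when the only non-zero component of $x$ is $x_0=\pi_0a$. Likewise $e^{c\psi_m}$ is the required function when that component is $x_m=c\,\pi_ma$, with $c\in\CC$ and $m\geq 1$. The general case follows by taking products.
\end{proof}

\begin{lemma}\label{le:const}
Near infinity,
\[
\sum_{\alpha\in\Delta}c_\alpha=\la^{-2}\sum_{\pi_0\alpha=0}b_\alpha+\sum_r\p_\la\p_\mu F_{a_ra_r}\big|_{\mu=\la}.
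\]
\end{lemma}

\begin{proof}
Put $c(\la)=\sum_r\p_\la\p_\mu\log C_{a_ra_r}|_{\mu=\la}$. This function is single-valued, and it is holomorphic away from the $u_i$. Near $u_i$ choose the basis so that $a_1=\beta_i/\sqrt2$. The terms with $r>1$ are regular by \eqref{dC}. By \eqref{Aij},
\[
C_{\beta_i\beta_i}=4(p+p')^{-4}\exp\langle V^{ii}\rangle,
\]
so the term with $r=1$ is $(1+v_ip^2)/(2p^4)+O(1)$. By \eqref{cloc}, the difference $\sum_\alpha c_\alpha-c$ is entire.

By \eqref{inf}, $c$ equals a constant multiple of $\la^{-2}$ plus $\sum_r\p_\la\p_\mu F_{a_ra_r}|_{\mu=\la}$, and the last sum is $o(\la^{-2})$. By \eqref{cinf}, the entire function $\sum_\alpha c_\alpha-c$ tends to zero at infinity, so it vanishes. The coefficient of $\la^{-2}$ identifies the constant.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $f\in\CC[y]$, let $x$ be as in Lemma \ref{le:Phi}, and put $y=\iota x/2$. Define
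\begin{align*}
\K f(\la;x)={}&\sum_{\alpha\in\Delta}c_\alpha\big(\Phi^x_\alpha\,f(y-g_\alpha)-f(y)\big)\\
&-\frac12\sum_r:\big(\p_\la\log\Phi^x_{a_r}-\p_{g'_{a_r}}\big)^2:f(y).
\end{align*}
Here $g_a'=\p_\la g_a$, and the derivatives along $g'_a$ act only on $f$.

Apply $\K$ coefficientwise to a soliton sum $\Xi$ with parameters $\mu_b$ near $u_{i_b}$. By Lemma \ref{le:phase} b), the shift by $-g_\alpha$ multiplies the term with sign vector $s$ by $\prod_bA_{\alpha\beta_{i_b}}(\la,\mu_b)^{s_b}$. The operator $-\p_{g_a'}$ multiplies it by the corresponding logarithmic derivative. In the notation of Lemma \ref{le:res}, with $\Phi=\Phi^x$ and $\gamma_b=\beta_{i_b}$, we get
\[
\K(\Pi\,\Xi)=\Pi\,e^{-\sum_b\kappa_{i_b}(\mu_b;y)}\sum_sm_sK[\Phi^{(s)}].
\]
For $\la$ on a large circle, the right-hand side is holomorphic in the $p_b$ near $0$, and the equality is one of Taylor series. For generic $p_b$ the right-hand side is entire in $\la$. Hence its integrals against $\la^md\la$, $m\ge0$, over the circle vanish identically in the $p_b$. Lemma \ref{le:sol} now gives
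\begin{equation}\label{reg}
\K f(\la;x)\ \text{has no negative powers of $\la$, for every } f\in\V(\A).
\end{equation}

It remains to compare $\K$ with $\Omega$. Let $\tau$ be as in the theorem. Lemma \ref{le:Phi} gives
\[
\Gamma^\alpha\tau(x)=e^{F(x,x)/2}\,e^{F_{\alpha\alpha}(\la,\la)/2}\,\Phi^x_\alpha(\la)\,\A(t+\ep\iota x-\ep g_\alpha).
\]
By the same lemma, moving $\phi_a$ past $e^{F(x,x)/2}$ turns it into $\p_\la\log\Phi^x_a$ minus the derivative along $\p_\la[a]_\la$. The operator $:\phi_a^2:$ turns into the normally ordered square of this operator plus $\p_\la\p_\mu F_{aa}|_{\mu=\la}$. Using \eqref{cinf} and Lemma \ref{le:const}, we obtain
\[
\Omega(\la)\,\tau(x')\tau(x'')=e^{(F(x',x')+F(x'',x''))/2}\,\K f(\la;x'-x''),
\]
where $f(y)=\A^{[2]}(t+\ep\iota(x'+x'')/2,\,y)$. The coefficients of $f$ lie in $\V(\A)$. By \eqref{reg}, $\tau$ is a tau-function. The empty soliton sum is $1$, so $1\in\V(\A)$, and the same argument applies to $e^{F(x,x)/2}$.

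By Lemma \ref{le:Phi} and linearity, for every $x\in\X$ the continuation of $\p_\mu\kappa_j(\mu;\iota x)$ to the branch $\beta$ at infinity is
\[
\sum_{m\ge0}(x_m|\beta)\mu^{m/h-1}+o(\mu^{-1}).
\]
Hence $\iota$ is injective.

Finally, suppose that $\frac12$ is not an eigenvalue of $\theta$. The leading exponent of a non-zero period at infinity then lies in $(-1,0)$, so $\lieh_0=0$. Let $y\in H[z]$. The recursion $\beta^{(-k-1)}=(\theta+k+\frac12)^{-1}(\mu-U)\beta^{(-k)}$ extends the germs $\kappa_j(\mu;y)$ to an algebraic function, holomorphic on $\Sigma$ and linear in $\beta$. By $\sigma$-equivariance, its polar part at infinity is $\sum_{m\geq 1}\frac hm(x_m|\beta)\mu^{m/h}$ for some $x\in\X$. The function attached to $y-\iota x$ is then bounded, hence constant, and it vanishes at the $o_j$. Lemma \ref{le:span} gives $y=\iota x$.\qed

\subsection{End of the proof of Theorem \ref{t1}}
We have to show that b) implies a). For $m\ge0$ let $\ell_m(f)$ be the coefficient of $\la^{-m-1}$ in $\K f(\la;0)$. Each $g_\alpha$ is a power series in $\zeta^{-1}$ with coefficients in $H[z]$, so $\ell_m$ has finite order. By \eqref{reg} it vanishes on $\V(\A)$. For the even polynomial $f=(y^1_0)^4$ we have
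\[
\K f(\la;0)=\sum_{\alpha\in\Delta}c_\alpha(\la)\,(\alpha(\la),e_1)^4 .
\]
This is a rational function of $\la$. By \eqref{cloc} it equals $8p^{-8}(1+o(1))$ near $u_1$, so it is not a polynomial. Hence $\ell_m(f)\ne0$ for some $m$, and this $\ell_m$ is non-trivial.\qed

\subsection{Proof of Corollary \ref{c1}}
We use the following facts from singularity theory (see \cite{S,He,AGV}).
\begin{enumerate}
\item After stabilization to $2l+1$ variables, the $\beta_i$ are the periods of a distinguished basis of vanishing cycles, and $(-1)^lG$ is their intersection matrix.
\item The Dynkin diagram of such a basis is connected.
\item The eigenvalues of $\theta$ are the spectral numbers, centered at $0$.
\item The matrix $G$ is positive semi-definite only for simple and simple elliptic singularities.
\end{enumerate}
If $\theta$ were block diagonal in the basis $e_i$, then $G$ would be block diagonal too. So $M$ is irreducible by (2). For a simple singularity, $G$ is integral and positive definite and the spectrum lies in $(-\frac12,\frac12)$, so c) holds. For a simple elliptic singularity, $G$ has corank $2$ while the eigenvalue $\frac12$ is simple, so c) fails. In all other cases c) fails by (4).\qed

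\subsection{Proof of Corollary \ref{c2}}
a) For the orbit space of an irreducible finite Coxeter group, $W$ is that group in its reflection representation. The eigenvalues of $\theta$ are $m_i/h-\frac12$, where the $m_i$ are the exponents and $h$ is the Coxeter number (see \cite{D1,D2}). So $M$ is irreducible, and condition b) of Theorem \ref{t1} holds exactly in types $ADE$.

b) If $N=2$, the eigenvalues of $\theta$ are $\pm d/2$, and irreducibility means that $d\ne0$. The trace of $r_1r_2$ is $G_{12}^2-2$. Computed at infinity, it equals $-2\cos\pi d$. Hence $G_{12}=\pm2\sin(\pi d/2)$. For real $d$ with $0<|d|\le1$, this is an integer only when $|d|=\frac13$ or $|d|=1$. The corank of $G$ is then $0$ or $1$ respectively, and c) holds in both cases.\qed

\end{document}
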